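# Calibrated and asymptotically optimal error estimates in the analysis of anomalous diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian neural networks can attach an error bar to the anomalous diffusion exponent of a single noisy trajectory. The calibration of these error bars has been tested on average over a training distribution, which leaves open whether they are right for a given system and whether smaller ones are possible. We settle both questions in the long-trajectory limit for the five models of the Anomalous Diffusion Challenge. We construct an estimator and an error bar that need no knowledge of the model, amplitude or noise level, and prove that they are calibrated at every parameter value. As the number of fitted moments grows, the resulting Gaussian approaches the exact posterior of every prior with a density. It therefore attains the smallest possible error, including the constant. For the two subdiffusive renewal models this error stays random and does not depend on the signal-to-noise ratio.

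## I. Introduction

Since the work of Einstein and Pearson, random walks have served to describe irregular motion throughout the sciences. Many tracking experiments find a mean squared displacement proportional to $t^\alpha$ with $\alpha\ne1$ [1]. Standard models of such anomalous diffusion are the continuous-time random walk (CTRW), fractional Brownian motion (FBM), the Lévy walk (LW), scaled Brownian motion (SBM) and annealed transient time motion (ATTM) [2].

The Anomalous Diffusion (AnDi) Challenge compared methods that infer the model and the exponent from one noisy trajectory, and neural networks performed best [3]. Seckler and Metzler added error estimates through Bayesian deep learning [4]. They report normalised calibration errors of 0.6% to 2.3% on test data distributed like the training data. This average can hide errors at individual parameter values. Nor does it show how much smaller a correct error bar could be.

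Other work addresses parts of this problem. Conformal prediction [5], recently applied to particle tracking [6], guarantees coverage averaged over the data distribution. Test inversion by simulation aims at coverage for each parameter [7], but does not identify the optimal width. Likelihood-based inference exists for SBM, FBM and LW [8,9], and networks have been compared with the Cramér–Rao bound for FBM [10]. For FBM, efficiency theory is available, also with noise [11,12]. The classical theory of hidden Markov models [13,14] does not cover the renewal models. Their hidden durations have infinite variance or infinite mean, and their noise acts on positions. Classical results for null-recurrent models assume that the state is observed [15].

Here we give one procedure whose error estimate is provably calibrated and asymptotically optimal for all five models. The FBM part is essentially known, and the SBM formula has the form familiar from locally stationary processes [16]. To our knowledge, the results for the noisy renewal models and for an unknown model are new.

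We use the generalised method of moments [17] and the principle that it is efficient when the score lies in the closed span of the moments [18]. The main work is to prove this for LW and ATTM. We then pass to the posterior by Stein's method [19], which Refs. [20,21] apply to posteriors in other settings.

Section II states the results and Section III discusses them. Section IV defines the models and the estimator and derives the theorems from two properties. The Supplementary Information proves these properties for each model.

## II. Results

As in Ref. [4], the input consists of $T$ noisy increments, normalised to unit standard deviation. The unknown parameter $\theta$ comprises the model, $\alpha$, the signal-to-noise ratio (snr) and, for ATTM, its second exponent $\gamma$. The procedure of Section IV B returns a model, an estimate $\hat\alpha$ and an error $\hat\sigma$. An integer $J$ sets the number of moments used.

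For FBM and SBM put $N=T$. For the renewal models let $N$ be the hidden number of epochs (waits, flights or periods of constant diffusivity) begun by time $T$. Its order of magnitude is $b_T=T^\alpha$ for CTRW and ATTM, and $b_T=T$ otherwise.

### A. Regression

**Theorem 1 (calibration).** *For every $\theta$ and all $J\ge J_0(\theta)$, as $T\to\infty$,*
$$
\frac{\hat\alpha-\alpha}{\hat\sigma}\Rightarrow\mathcal N(0,1),\qquad N\hat\sigma^2\to V_J(\theta)\quad\text{in probability}.
$$
*The first variable is asymptotically independent of $N/b_T$. Moreover $V_J(\theta)\to V(\theta)\in(0,\infty)$ as $J\to\infty$, and $J_0$ is bounded on compact parameter sets.*

No average over parameters is taken. By the independence, calibration also survives sorting trajectories by their predicted error, as a reliability diagram does.

The ideal output of a Bayesian network is the exact posterior $\Pi_T$ of $\alpha$. The next theorem identifies it.

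**Theorem 2 (posterior).** *Take any prior with arbitrary model weights and a density for the parameters within each model. Then*
$$
\lim_{J\to\infty}\ \limsup_{T\to\infty}\ E\,\big\|\Pi_T-\mathcal N(\hat\alpha,\hat\sigma^2)\big\|_{\rm TV}=0,
$$
*where the expectation is over the prior and the trajectory.*

This yields a sharp bound for all competing methods. Put $\sigma_*=\sqrt{V/N}$ and let $\Phi$ be the standard normal distribution function.

**Corollary 3 (optimality).** *Under any such prior, every sequence of estimators $\alpha_T$ satisfies*
$$
\limsup_{T\to\infty}P(|\alpha_T-\alpha|\le x\sigma_*)\le2\Phi(x)-1\qquad(x>0).
$$
*Every sequence of sets $C_T$ with prior-averaged coverage at least $1-\delta$ has length obeying*
$$
\liminf_{T\to\infty}E\big[|C_T|/\sigma_*\big]\ge2\Phi^{-1}(1-\delta/2).
$$

The competitors may know the prior and the model, and may be networks of any size or conformal intervals. By Theorem 1, $\hat\alpha$ attains the first bound as $J\to\infty$. The relative length of $\hat\alpha\pm\Phi^{-1}(1-\delta/2)\hat\sigma$ tends in probability to the second.

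#### 1. Single Model Regression

**FBM and SBM.** Let $K$ be the amplitude and $\rho={\rm snr}^{-2}$. Define
$$
\Omega(u,\lambda)=K\big[\Omega_0(u,\lambda)+4\rho\sin^2(\lambda/2)\big].
$$
Here $\Omega_0=\alpha u^{\alpha-1}$ for SBM, while for FBM
$$
\Omega_0=4\Gamma(1+\alpha)\sin\tfrac{\pi\alpha}{2}\,\sin^2\tfrac\lambda2\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-1-\alpha}.
$$
Then $V=(I^{-1})_{11}$, where, in the coordinates $(\alpha,K,\rho)$,
$$
I_{jk}=\frac1{2\pi}\int_0^1\!\!\int_0^\pi\partial_j\log\Omega\ \partial_k\log\Omega\ d\lambda\,du. \tag{1}
$$

**CTRW.** With $p_k(a)=k^{-a}-(k+1)^{-a}$,
$$
\frac1V=I_0(\alpha),\qquad I_0(a)=\sum_{k\ge1}\frac{p_k'(a)^2}{p_k(a)}.
$$
The ratio $N/T^\alpha$ converges in law to a Mittag-Leffler variable, the law known from weak ergodicity breaking [22]. The optimal error thus decays as $T^{-\alpha/2}$ with a prefactor that remains random.

**ATTM.** The same random scaling holds, with $V=V(\alpha,\gamma)\ge\alpha^2$. For both CTRW and ATTM, $V$ is independent of the snr. This agrees with the weak noise dependence observed in Ref. [4].

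**LW.** Here $N/T\to1/\zeta(3-\alpha)$, so the error decays as $T^{-1/2}$ although flight times have infinite variance. The constant is $V=(I^{-1})_{11}\ge1/I_0(3-\alpha)$, where $I$ is the limiting Fisher information per flight for $\alpha$ and the noise variance at known speed. Not knowing the speed costs nothing.

### B. Classification

**Theorem 4.** *For every $\theta$, the selected model is correct with probability tending to one.*

Under any prior, the mean posterior probability of the selected model equals the probability that it is correct. The selected model therefore receives posterior probability one in the limit.

## III. Discussion

For long trajectories, the empirical, prior-averaged calibration of Ref. [4] can be replaced by a proof that holds at each parameter value. This costs no accuracy, since no method has an asymptotically smaller error. Theorem 2 also justifies a Gaussian output and shows that the influence of the training prior disappears.

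The results are asymptotic. They do not show that our estimator outperforms a trained network at $T=10$ to $500$, and the preliminary estimates were chosen for short proofs rather than fast convergence. Theorem 2 needs a prior density, which excludes a grid of exponents. Like a network trained on simulations, the estimator uses the exact model law, including its short-time form. We also adopt the noise convention of Ref. [4], in which noise scales with the trajectory's own increments. The independence from the snr for CTRW and ATTM relies on this convention.

Finite-length bounds, noise of fixed size in these two models, and the endpoint exponents remain open.

## IV. Methods

### A. Anomalous Diffusion Models

The observed increments are
$$
y_t=x_t+s(\xi_t-\xi_{t-1}),\qquad s^2=\rho\,{\rm var}(x),\qquad t=1,\dots,T.
$$
The $\xi_t$ are independent standard Gaussians, ${\rm var}(x)$ is the empirical variance of the clean increments, and $\rho\in(0,\infty)$. The amplitude $K$ below cancels on normalisation.

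**FBM.** For $0<\alpha<2$, the $x_t$ are fractional Gaussian noise with variance $K$ and Hurst index $\alpha/2$.

**SBM.** For $0<\alpha<2$, the $x_t$ are independent centred Gaussians with variances $v_t=KT^{1-\alpha}[t^\alpha-(t-1)^\alpha]$. The case $\alpha=1$ counts as FBM.

The renewal models use independent $\tau_i$ with $P(\tau>u)=u^{-a}$ for $u\ge1$. We discretise by letting epoch $i$ last $L_i=\lfloor\tau_i\rfloor$ steps. Software implementations may round or truncate differently.

**CTRW.** Here $a=\alpha\in(0,1)$. The last step of each epoch is $\mathcal N(0,K)$ and the others vanish.

**ATTM.** Here $a=\alpha\in(0,1)$. The steps of an epoch are independent $\mathcal N(0,K\tau^{-\beta})$, where $\beta=1/\gamma>1-\alpha$. We assume an arbitrary known bound $\gamma<\gamma_0$.

**LW.** Here $a=3-\alpha\in(1,2)$. The steps of an epoch all equal $v$ or all equal $-v$, with a fair sign and $v=\sqrt K$.

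### B. Construction of the Estimator

**Model choice.** Apply the following rules in order.

1. Suppose $\max_{t>T/\log T}y_t^2>(\log T)^3T^{-1}\sum y_t^2$. Put $\mu_j=\sum y_t^{2j}/(2j-1)!!$. Choose ATTM if $\mu_2\mu_4/\mu_3^2>1+1/\log T$, and CTRW if not.
2. Otherwise, choose SBM if the ratio of $\sum y_t^2$ over the two halves of the trajectory differs from 1 by more than $1/\log T$.
3. Otherwise, choose LW if $T\sum y_t^4/(\sum y_t^2)^2<3-1/\log T$, and FBM if not.

**Moments.** Compute the explicit preliminary estimates, or *pilots*, given in the Supplementary Information. Divide the data by the pilot for $\sqrt K$. Then form a vector $M$ by summing the following terms over $t$. Here $d\ge\max(4,2\gamma_0)$ is a fixed even integer.

| Model | Terms | Fitted vector $\vartheta$ |
|---|---|---|
| FBM | $(y_{t+1}-y_t)(y_{t+k+1}-y_{t+k})$, $0\le k\le J$ | $(\alpha,K,\rho)$ |
| SBM | $(t/T)^jy_ty_{t+k}$, $1\le j\le J$, $0\le k\le J$ | $(\alpha,K,\rho)$ |
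| LW | monomials $f(y_{t+1},\dots,y_{t+J})$ of even degree at most $J$ | $(\alpha,\rho,r)$ |
| CTRW | $f^{\hat s}(y_{t+1},\dots,y_{t+J})$ for monomials $f$ of even degree in $[d,d+J]$ | $(\alpha,K,r)$ |
| ATTM | as for CTRW | $(\alpha,K,\beta,r)$ |

The superscript denotes the noise correction $f^s=e^{-s^2\Delta/2}f$, where
$$
\Delta=\sum_{i,j}{\rm Cov}(\xi_i-\xi_{i-1},\xi_j-\xi_{j-1})\,\partial_i\partial_j,\qquad \hat s^2=-\frac1T\sum_t y_ty_{t+1}.
$$
Set $n=(\sum y_t^2)^2/\sum y_t^4$ for CTRW and ATTM, and $n=T$ otherwise. The parameter $r$ stands for $N/n$. Fitting it removes the anomalously large fluctuations of $N$.

The prediction $m(\vartheta)$ for $M/n$ is as follows.

- For FBM and SBM, $m=\lim EM/T$ at $s^2=\rho K$.
- For CTRW and ATTM, $m=r\nu(f)$, where $\nu(f)$ is the expected sum of $f$ over the clean windows starting in one epoch.
- For LW, with $v=1$ and $s^2=\rho$, $m=c(f)+r\nu(f)$. Here $c(f)$ is the mean of $f$ on a noisy window inside a flight, and $\nu(f)$ is the expected sum of $f-c(f)$ per epoch.

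**Fit.** Let $D=\partial m/\partial\vartheta$, and let $\Sigma$ be the covariance in Eq. (2) below. Evaluate them at the pilot and put
$$
\Xi=(\Sigma+J^{-1}{\rm Id})^{-1},\qquad A=(D^\top\Xi D)^{-1}D^\top\Xi.
$$
Let $\hat\vartheta$ be the root of $A(M/n-m(\vartheta))=0$ nearest to the pilot. Output
$$
\hat\alpha=\hat\vartheta_1,\qquad\hat\sigma^2=(A\Sigma A^\top)_{11}/n.
$$
If a step is undefined or $\hat\sigma=0$, output $\hat\alpha=\hat\sigma=1$. The whole procedure is scale invariant.

### C. Proof of the Error Estimates

Theorem 4 is proved in Section S5. It allows us to fix the model. We also verify the following for each model.

**Property A.** The pilot is consistent, $m$ is continuously differentiable, $\Sigma$ is continuous, and $D$ has full column rank for large $J$. The ratio $N/n$ tends to a constant $r>0$, and $N/b_T$ has a positive limit in law. There are random vectors $\vartheta_T$, with first coordinate $\alpha$ and a constant limit in probability, such that
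$$
\sqrt n\,\big(M/n-m(\vartheta_T)\big)\Rightarrow\mathcal N(0,\Sigma), \tag{2}
$$
independently of the limit of $N/b_T$. For FBM, SBM and LW this also holds with the fixed noise level $s^2=\rho K$.

For the second property we use that fixed level in these three models. A *polynomial statistic* $\psi$ is a linear combination of the terms in the table, and $[\psi]_T$ is its total. For FBM and SBM we centre it by subtracting its expectation. For the renewal models we call it *centred* if $\nu(\psi)=0$, always subtracting $c(\psi)$ for LW.

The covariance of the Gaussian limits of $[\psi]_T/\sqrt N$ defines an inner product on centred statistics. Let $\mathcal H$ be the resulting Hilbert space. Call $\psi$ *admissible* if its coefficient row is $r\mathbf a$ with $\mathbf aD=(1,0,\dots,0)$.

The *regular* coordinates are $(\alpha,K,\rho)$ for FBM and SBM, $(\alpha,\rho)$ for LW, $(\alpha,K)$ for CTRW, and $\alpha$ for ATTM. Let $S_j$ be their scores, the derivatives of the log-likelihood of $y$.

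**Property B.** There are linearly independent $\bar z_j\in\mathcal H$ such that:

1. The admissible statistics form a dense subset of $\{\psi\in\mathcal H:\langle\psi,\bar z_j\rangle=\delta_{j1}\text{ for all }j\}$.
2. $ES_j^2\le Cb_T$, locally uniformly in $\theta$.
3. For each $\varepsilon>0$, some centred polynomial statistic satisfies $\|\psi-\bar z_j\|<\varepsilon$ and $\limsup_TP(|S_j-[\psi]_T|>\varepsilon\sqrt{b_T})<\varepsilon$.

**Proof of Theorem 1.** Property A and the inverse function theorem give
$$
\hat\vartheta-\vartheta_T=A\big(M/n-m(\vartheta_T)\big)+o_P(n^{-1/2}).
$$
The limit of the first row of $A$ defines an admissible $\psi_J$. This gives the limits in $T$, with $V_J=\|\psi_J\|^2$, once we know $V_J>0$. Full rank is an open condition and persists as $J$ grows, so $J_0$ is bounded on compact sets.

Put
$$
I_{jk}=\langle\bar z_j,\bar z_k\rangle,\quad V=(I^{-1})_{11},\quad u=I^{-1}e_1/V,\quad \psi_*=V\sum_ju_j\bar z_j.
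$$
Then $u_1=1$, and $\psi_*$ satisfies the constraints in B1. Every admissible $\psi$ obeys
$$
\|\psi-\psi_*\|^2=\|\psi\|^2-V.
$$
In particular $V_J\ge V>0$. The first row of $A$ minimises $\mathbf a(\Sigma+J^{-1}{\rm Id})\mathbf a^\top$ among admissible rows. Hence $V_J\le\|\psi\|^2+O(1/J)$ for each fixed admissible $\psi$. By B1, $V_J\to V$ and $\psi_J\to\psi_*$. ∎

**Proof of Theorem 2.** By convexity of total variation, we may reveal the model and the scale of the data. Give $K$ any prior density.

For FBM, SBM and LW we may also switch to $s^2=\rho K$. Indeed ${\rm var}(x)/K\to1$, and $\log\rho$ has a conditional density given $(\alpha,K)$ that does not depend on $x$. Continuity of translations in $L^1$ shows that the two joint laws of $(\alpha,y)$ merge in total variation. The quantity in the theorem changes by at most twice their distance.

Write $W=(\alpha-\hat\alpha)/\hat\sigma$ and $S=\sum u_jS_j$. We have $\hat\alpha-\alpha=[\psi_J]_T/N+o_P(N^{-1/2})$. Since $\psi_J\to\psi_*$, B3 gives, for every $\theta$ and $\varepsilon>0$,
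$$
\lim_{J\to\infty}\limsup_{T\to\infty}P_\theta(|\hat\sigma S+W|>\varepsilon)=0. \tag{3}
$$

For each $y$, choose a set $\mathcal A_y$ on which the posterior probability for $W$ exceeds the standard normal probability by their total variation distance. Stein's equation
$$
f_y'(w)-wf_y(w)=\mathbf 1_{\mathcal A_y}(w)-\mathcal N(0,1)(\mathcal A_y)
$$
has a solution with $|f_y|\le\sqrt{\pi/2}$ and $|f_y'|\le2$ [19]. Thus $|wf_y(w)|\le3$. The quantity to be bounded is $E[f_y'(W)-Wf_y(W)]$.

Take a smooth cutoff $\chi$ equal to 1 on $[0,1]$ and 0 on $[2,\infty)$, and put $\chi_T=\chi(\hat\sigma\sqrt{b_T}/B)$. For fixed $B$, the function $\hat\sigma\chi_Tf_y(W)$ is $O(b_T^{-1/2})$. Its $\alpha$-derivative at fixed $y$ is $\chi_Tf_y'(W)+O(b_T^{-1/2}\log T)$. Integration by parts in $\theta_j$ therefore gives, for smooth compactly supported $\omega$,
$$
\int\omega(\theta)\,E_\theta\Big[\chi_T\big(\delta_{j1}f_y'(W)+\hat\sigma S_jf_y(W)\big)\Big]d\theta\to0.
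$$
By B2 the inner expectation is bounded on compact sets, uniformly in $T$ and $J$. The limit thus extends to all integrable $\omega$ of compact support.

The vector $u(\theta)$ is measurable, since $I$ is a limit of Gram matrices of finite-dimensional projections. Choose a compact set $\mathcal K$ of prior mass close to one on which $u$ is bounded. Take $\omega=\pi u_j\mathbf 1_{\mathcal K}$, with $\pi$ the prior density, and sum over $j$:
$$
E\big[\mathbf 1_{\mathcal K}\chi_T\big(f_y'(W)-Wf_y(W)\big)\big]=-E\big[\mathbf 1_{\mathcal K}\chi_T(\hat\sigma S+W)f_y(W)\big]+o(1).
$$
The variable on the right is bounded in $L^2$, uniformly in $T$ and $J$. By Eq. (3) its expectation vanishes in the iterated limit.

Finally, $\hat\sigma^2b_T=(V_J+o_P(1))b_T/N$. In the iterated limit, $P(\chi_T\ne1)$ is therefore arbitrarily small for large $B$. Let $B$ and $\mathcal K$ increase. ∎

**Proof of Corollary 3.** A set of length $\ell$ has $\mathcal N(\hat\alpha,\hat\sigma^2)$-mass at most $2\Phi(\ell/2\hat\sigma)-1$. Theorem 2 transfers this bound to the posterior, up to an error of vanishing mean. Theorem 1 lets us replace $\hat\sigma$ by $\sigma_*$. This proves the first claim. The second follows by Jensen's inequality, since $\Phi$ is concave on $[0,\infty)$. ∎

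## Data and code availability

This work is theoretical. No data were generated and no computations were run.

# Supplementary Information

At the true parameter we set $K=1$. The moments are homogeneous, so division by a consistent amplitude pilot only changes the amplitude coordinate of $\vartheta_T$. The LW, which has no such coordinate, is treated in S4.

For FBM, SBM and LW it suffices to prove Eq. (2) for fixed $s$. The centred totals are then polynomials in $s$ that are $O_P(\sqrt T)$ at each fixed $s$, and so are their coefficients. Substituting a convergent random $s$, also in the centring, changes them by $o_P(\sqrt T)$.

## S1. Gaussian models

**Pilots and rank.** For FBM let $Y_t=\sum_{i\le t}y_i$. The time average $Q_k$ of $(Y_{t+2k}-2Y_{t+k}+Y_t)^2$ tends to $K(4-2^\alpha)k^\alpha+6s^2$. Hence $(Q_4-Q_2)/(Q_2-Q_1)\to2^\alpha$, and $K$ and $s^2$ follow linearly.

For SBM,
$$
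\frac1T\sum\frac tT\,y_ty_{t+1}\to-\frac{s^2}2,\qquad \frac1T\sum\Big(\frac tT\Big)^jy_t^2\to\frac{K\alpha}{\alpha+j}+\frac{2s^2}{j+1}\quad(j=1,2).
$$
In both cases $\vartheta$ is a smooth function of the moments. This supplies pilots and full rank.

**Limit law.** The FBM differences $y_{t+1}-y_t$ have a bounded spectral density, so their quadratic forms have bounded eigenvalues and obey the central limit theorem. The SBM terms have finite dependence range and bounded moments, because $(t/T)v_t$ is bounded. In both cases $EM=Tm+O(1)$. This proves Property A.

Assign the symbols $4\sin^2(\lambda/2)\cos k\lambda$ and $u^j\cos k\lambda$ to the FBM and SBM terms. With the measure $du\,d\lambda/\pi$, a statistic with symbol $q$ has limiting mean $\int q\Omega$ and variance $2\int q^2\Omega^2$ per step.

The products $q\Omega$ are dense in $L^2$, since cosines and polynomials are complete and $\sin^2(\lambda/2)\Omega$, respectively $u\Omega$, is bounded and positive almost everywhere. So $\bar z_j=\partial_j\Omega/(2\Omega^2)$ lies in $\mathcal H$ and represents the derivative of the mean. Its Gram matrix is Eq. (1).

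Full rank gives linear independence. B1 follows because a dense subspace remains dense after imposing finitely many continuous linear constraints.

We show below that
$$
\limsup_T ES_j^2/T\le I_{jj}. \tag{4}
$$
The covariance of a statistic with $S_j$ is the derivative of its mean. Equation (4) therefore implies
$$
\limsup_TE(S_j-[\psi]_T)^2/T\le\|\bar z_j-\psi\|^2,
$$
which proves B3.

**Information for FBM.** We use the Toeplitz trace theorem of Lieberman, Rosemarin and Rousseau, as stated in Section 2 of Ref. [11]. Suppose a spectral density is smooth away from zero and, locally uniformly in the parameters,
$$
\Omega\asymp|\lambda|^{-e},\qquad|\partial_\lambda\Omega|\lesssim|\lambda|^{-e-1},\qquad|\partial_j\Omega|\lesssim|\lambda|^{-e-\delta}
$$
for a continuous $e\in(-1,1)$ and every $\delta>0$. Then its covariance matrices $\mathsf C_T$ satisfy, locally uniformly,
$$
\frac1T\,{\rm tr}\big[(\mathsf C_T^{-1}\partial_j\mathsf C_T)^2\big]\to\frac1\pi\int_0^\pi(\partial_j\log\Omega)^2d\lambda.
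$$
The hypotheses hold with $e=\alpha-1$, and $ES_j^2$ is half the trace. This gives Eq. (4) and B2.

**Information for SBM.** Revealing the clean position every $k$ steps increases the information and splits the data into independent blocks. We have $\partial_\alpha\log v_t=\log(t/T)+O(1)$. Revealing the whole path thus proves B2. It also shows that blocks with $t<\varepsilon T$ contribute at most $CT\varepsilon\log^2\varepsilon$.

On the other blocks, $v_t$ and its parameter derivatives approach constants as $T\to\infty$. For constant variance $v_t=\bar v$, subtract the linear interpolation of the clean endpoints and take the discrete sine transform. The $k-1$ interior modes are independent Gaussians with variances
$$
\frac{\bar v}{4\sin^2(\pi l/2k)}+s^2=\frac{\Omega(u,\pi l/k)}{4\sin^2(\pi l/2k)}.
$$
The block information is $\frac12\sum_l[\partial_j\log\Omega(u,\pi l/k)]^2+O_\varepsilon(1)$. Letting $T\to\infty$, $k\to\infty$ and $\varepsilon\to0$, in this order, gives Eq. (4).

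## S2. Tools for renewal models

An *additive statistic* is a stationary square-integrable sequence $U_i$, each term depending on the epochs within a fixed distance of $i$. We also allow terms indexed by independent cycles of a geometric number of epochs. Write $\nu(U)$ for the mean per epoch and set
$$
\|U\|^2=\nu(U)^2+\text{long-run variance per epoch}.
$$

**Lemma S1.** *For finitely many additive statistics, $([U]_T-N\nu(U))/\sqrt N$ has a Gaussian limit with the long-run covariance. It is independent of the positive limit of $N/b_T$.*

*Proof.* The centred partial sums obey Donsker's theorem for finitely dependent sequences. For LW, $N/T\to1/EL=1/\zeta(a)$, which suffices.

For $a<1$, the rescaled sums of durations converge to a stable subordinator. Every joint limit of the two processes has stationary independent increments. Its continuous and pure-jump components are therefore independent. The limit of $N/T^\alpha$ is the passage time of the subordinator, a Mittag-Leffler variable. Evaluate the Brownian limit at this independent time. ∎

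Let $z_j$ be the score of the complete data, which include the hidden epochs. It is an additive statistic, and $S_j=E([z_j]_T\mid y)$.

For CTRW and ATTM, an epoch with $L\ge T$ ends the trajectory, so $EN\le T^\alpha$. Wald's identity gives B2. For LW, B2 follows from the martingale form of the score in S4.

Differentiating an expectation over finitely many independent epochs gives
$$
\partial_j\nu(\psi)=\langle\psi,z_j\rangle, \tag{5}
$$
with the function $\psi$, including any subtracted constant, held fixed. Define $\bar z_j$ as the projection of $z_j$ onto $\mathcal H$. For CTRW and LW, Eq. (5) and full rank give B1, as in S1.

Call a mean-zero additive statistic $g$ a *proxy* for $z_j$ if
$$
E([g]_T\mid y)=S_j+o_{L^2}(\sqrt{b_T}),\qquad\limsup_TE[g]_T^2/b_T\le C,
$$
with $C$ independent of $g$.

**Lemma S2.** *If there are proxies arbitrarily close to polynomial statistics, then B3 holds.*

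*Proof.* A polynomial statistic close to $g$ has a small mean. Subtracting a small multiple of a fixed statistic of nonzero mean centres it.

Let $X_T=[z_j-g]_T/\sqrt{b_T}$. This is bounded in $L^2$, and $E(X_T\mid y)\to0$. Hence $E[X_T\arctan([\psi]_T/\sqrt{b_T})]\to0$ for every centred polynomial statistic $\psi$. By Lemma S1 and Gaussian integration by parts, this limit is a positive multiple of $\langle z_j-g,\psi\rangle$. So $g$ also projects to $\bar z_j$, and $\|\psi-\bar z_j\|\le\|\psi-g\|$.

If $\|\psi-g\|$ is small, $[g-\psi]_T/\sqrt{b_T}$ is small in probability. Clip $[\psi]_T/\sqrt{b_T}$ at a large constant. By the second-moment bound, the resulting function of $y$ is close to $[g]_T/\sqrt{b_T}$ in $L^1$. Conditioning on $y$ shows that it is close to $S_j/\sqrt{b_T}$ as well. ∎

## S3. CTRW and ATTM

Put $h(z)=\zeta(z)/z=\int_1^\infty\lfloor u\rfloor u^{-z-1}du$. Then $(\log h)''>0$. For ATTM,
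$$
\nu(x^{2j})=(2j-1)!!\,K^j\alpha\,h(\alpha+j\beta), \tag{6}
$$
which is finite for all $j\ge1$. For CTRW the factor $\alpha h$ is absent. The strong law gives $\sum x_t^{2j}\sim N\nu(x^{2j})$. Thus $s^2\asymp N/T\to0$, and $N/n$ tends to a positive constant.

**Removing the noise.** We have $E(f^s(y)\mid x)=f(x)$. Since $f$ has degree at least four, the conditional variance of the total is $O_P(s^2N+Ts^8)=o_P(N)$.

Expanding $\sum y_ty_{t+1}$ gives $\hat s^2-s^2=O_P(\sqrt N/T)$. In the expansion of the total in powers of this difference, the first coefficient is $O_P(N)$ and the others are $O_P(T)$. Replacing $s$ by $\hat s$ therefore costs $O_P(N^{3/2}/T)=o_P(\sqrt N)$.

We may thus replace $f^{\hat s}(y)$ by $f(x)$. Because $L\tau^{-\beta d/2}\le1$, the sums of $|f|$ over an epoch have all moments. In particular the unfinished last epoch is negligible. Lemma S1 gives Eq. (2), and dominated convergence gives the regularity of $m$ and $\Sigma$.

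The space $\mathcal H$ now depends only on the clean process, so $V$ is independent of the snr.

**Pilots.** Take $\tilde\alpha=\log n/\log T$ and $\tilde K=\max y_t^2/(2\log n)$. The latter is consistent because the largest step of an epoch has tail $\exp[-(1+o(1))u^2/2K]$.

For ATTM, the number of steps per epoch exceeding a small level $\eta$ has mean of order $\eta^{-2(1-\alpha)/\beta}$. Its second moment is at most a power of $1/\eta$. Let $n'$ count the steps with $|y_t|>\sqrt{\tilde K}/\log T$. The noise is polynomially small, so monotonicity and Chebyshev's inequality give
$$
\frac{\log(n'/n)}{\log\log T}\to\frac{2(1-\alpha)}\beta.
$$
This yields $\tilde\beta$. In both models, $\sum y_t^4/n\to r\nu(x^4)$ yields $\tilde r$.

**Polynomial approximation.** Fix a window length $w$. Let $\mu$ be the expected counting measure of the clean windows starting in an epoch, giving weight $L$ to those inside it and weight 1 to the at most $w$ others. Cauchy–Schwarz and finite dependence give
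$$
\|f\|\le C_w\|f\|_{L^2(\mu)}.
$$
The measure $|x|^{2d}\mu$ is finite and has exponential moments, so polynomials are dense in its $L^2$ space. Multiplying them by $|x|^d$ shows that every even $f\in L^2(\mu)$ with $f(0)=0$ is a limit of our polynomial statistics.

**CTRW.** The means of $x_1^d$, $x_1^{d+2}$ and $x_1^dx_2^d$ smoothly determine $K$, $r$ and $P(L=1)=1-2^{-\alpha}$. This gives full rank.

The amplitude score is $\frac12(x^2-1)\mathbf 1_{x\ne0}$. The exponent score is $\partial_\alpha\log p_L$, which after truncation at $L<w$ is a function of the window between two jumps. Both lie in $\mathcal H$ and serve as their own proxies. They are orthogonal, so $V=1/I_0(\alpha)$.

**ATTM.** Here the epoch boundaries are hidden even without noise. The complete score is $z=1/\alpha-\log\tau$, with variance $\alpha^{-2}$, so $V\ge\alpha^2$. The idea is that a very large step almost certainly belongs to an epoch of length one, and so reveals a renewal.

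**Lemma S3.** *The ATTM score has proxies arbitrarily close to polynomial statistics.*

*Proof.* Call a step with $|x|>\Lambda$ a *mark*. It is *true* if its epoch has $L=1$, and *false* otherwise. An epoch is a true mark with probability $q=\exp[-(1+o(1))\Lambda^2/2]$ as $\Lambda\to\infty$. The number of false marks in an epoch has second moment at most
$$
E\big[L^2e^{-\Lambda^2\tau^\beta/2};\,\tau\ge2\big]\le Ce^{-2^\beta\Lambda^2/2}=o(q).
$$
Cut the path after each true mark. This gives independent cycles, each with a geometric number $Q$ of epochs. By Wald's identities, the number $R$ of false marks in a cycle satisfies $ER^2\to0$.

A statistic whose cycle total $e$ depends only on that cycle has mean $\nu=qEe$ and long-run variance $qE(e-\nu Q)^2$ per epoch. Since $EQ^2\le2/q^2$,
$$
\|e\|^2\le7q\,Ee^2. \tag{7}
$$

Let $g$ be the conditional expectation of the total score of a cycle given its clean steps. It is a proxy: the clean cycles and independent noise determine $y$, and at most $1+qT^\alpha$ cycles are begun on average. Rosenthal's martingale inequality gives $Eg^4\le C/q^2$.

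Define a window function $f$ as follows. At a mark, apply $g$ to the subsequent steps up to and including the next mark, and clip the result to $\pm B/\sqrt q$. Set $f=0$ away from marks, or if the next mark lies outside the window of length $w$.

The cycle total of $f$ is bounded by $(R+1)B/\sqrt q$. It equals the clipped $g$ when $R=0$ and the cycle fits in the window. Equation (7) gives
$$
\limsup_{w\to\infty}\|f-g\|^2\le C\big(B^{-2}+B^2ER^2\big).
$$
Choose $B$, then $\Lambda$, then $w$ large, and approximate $f$ by polynomials. ∎

The next lemma shows that not knowing $K$ and $\beta$ has no cost. Long epochs determine them faster than the rate $N^{-1/2}$.

**Lemma S4.** *For $c\ne0$, the functional $\partial_c\nu=c_1\partial_K\nu+c_2\partial_\beta\nu$ is unbounded on polynomial statistics.*

*Proof.* Given the epochs, the steps are Gaussian. Hence
$$
\partial_c\nu(f)=E\sum_{t\in\text{epoch}}f_tZ_t,\qquad Z_t=\tfrac12\sum_{\text{window at }t}(c_1-c_2\log\tau)(\tau^\beta x^2-1).
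$$
For fixed $w$ this is continuous on $L^2(\mu)$, by Cauchy–Schwarz. We may therefore test it on non-polynomial functions.

Put $\eta=k^{-\beta/4}$. A *gap* is a run of $\ell\in[k,2k]$ steps with $|x|\le\eta$, bracketed by two steps with $|x|>1$. At its left bracket let $f={\rm sign}(\sum_{\rm gap}x^2-\ell^{1-\beta})$, and let $f=0$ elsewhere.

Use the cycles above with $\Lambda=1$. The cycle total of $f$ is bounded by $R+1$, and vanishes unless the cycle lasts at least $k$ steps. The count $R$ has all moments, and the duration has all moments of order below $\alpha$. Hölder's inequality and Eq. (7) give, for every $\varepsilon>0$,
$$
\|f\|^2\le C_\varepsilon k^{-\alpha+\varepsilon}.
$$

Call a gap *pure* if it is exactly one epoch. We count impure gaps using three Gaussian estimates:

- The probability that an epoch contains a step above 1 and is longer than $k/4$ decays faster than every power of $k$.
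- An epoch starts with a step below $\eta$ with probability $q_k=O(k^{-\delta})$, for some $\delta>0$.
- An epoch contains both a step above 1 and a step below $\eta$ with probability $O(\eta)$.

Discard the first event for the bracketing epochs. Each epoch then opens at most one gap. That gap contains $j\ge1$ whole epochs, one of which has length at least $k/2j$. The cases $j\ge2$ have total probability at most
$$
\sum_{j\ge2}j\,(2j/k)^\alpha q_k^{\,j-1}=O(q_kk^{-\alpha}).
$$
An impure gap with $j=1$ has probability $O(\eta k^{-\alpha})$. Every $L^p$ norm of $Z_t$, over windows starting at a step above 1, is $O(\sqrt k\log k)$. By Hölder's inequality, impure gaps contribute $o(k^{1/2-\alpha})$ to $\partial_c\nu(f)$.

For a pure gap, the brackets occur with fixed positive probability, and the constraint $|x|\le\eta$ fails with negligible probability. The variable $X=\tau^\beta\sum_{\rm gap}x^2$ is chi-squared with $L$ degrees of freedom. Up to a positive factor and an error $O(k^{-\alpha})$, the contribution is
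$$
E\big[(c_1-c_2\log\tau)(X-L)\,{\rm sign}(X-L-O(1));\ k\le L\le2k\big].
$$
For large $k$ the first factor has constant sign and is bounded away from zero. Since $E(|X-L|\mid\tau)\asymp\sqrt k$, the modulus is at least a constant times $k^{1/2-\alpha}$. Thus $|\partial_c\nu(f)|/\|f\|\gtrsim k^{(1-\alpha-\varepsilon)/2}\to\infty$. ∎

To prove full rank, suppose a combination of $\nu$, $\partial_\alpha\nu$, $\partial_K\nu$ and $\partial_\beta\nu$ vanishes on all polynomial statistics. The first two functionals are bounded, so Lemma S4 removes the last two. By Eq. (6), $\nu(x^{d+2})/\nu(x^d)$ has positive $\alpha$-derivative, which removes the first two. Hence $D$ has full rank for large $J$.

By Lemma S4 and the Hahn–Banach theorem, the graph of $(\partial_K\nu,\partial_\beta\nu)$ is dense. Every element of $\mathcal H$ is thus a limit of polynomial statistics on which both functionals tend to zero. By full rank, the small violations of the four constraints can be corrected with fixed polynomials. This proves B1.

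## S4. Lévy walk

**Pilots and rank.** Let $\ell=\lceil\sqrt T\log T\rceil$ and $\tilde v=\max_t|y_{t+1}+\dots+y_{t+\ell}|/\ell$. Since $T\ell^{-a}\to\infty$, the trajectory contains a flight of length at least $\ell$ with probability tending to one. Hence
$$
\tilde v-v=O_P\big(\sqrt{\log T}/\ell\big)=o_P(T^{-1/2}),
$$
and we may treat $v=1$ as known. The predicted means of $y_t^2$, $y_ty_{t+1}$ and $y_ty_{t+2}$ are
$$
1+2s^2,\qquad1-r-s^2,\qquad1-r(1+2^{-a}).
$$
Inverting them gives pilots and full rank.

**Limit law.** Let $f$ be a window function that is even under $(x,\xi)\mapsto(-x,-\xi)$. Inside a flight, the terms $f-c(f)$ are centred and finitely dependent, so their total has variance $O(L)$. Only boundedly many windows cross the end of the flight. Since $EL<\infty$,
$$
\|f-c(f)\|\le C_w\|f\|_{L^2}, \tag{8}
$$
where $L^2$ refers to the stationary walk. The unfinished last flight contributes $O_P(\sqrt{L_N})=o_P(\sqrt T)$. Lemma S1 gives Eq. (2). The mean $m$ is polynomial in $s^2$ and finitely many $p_k$, and $\Sigma$ is continuous by dominated convergence. This proves Property A.

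A window of $y$ is a finite Gaussian mixture, so polynomials are dense in its $L^2$ space. By Eq. (8), every even square-integrable function of such a window is a limit of polynomial statistics.

We need slightly more. Clean positions lie on a lattice, whose offset from the observed position is the *phase* $\varphi_t=\pi s\xi_t\pmod{2\pi}$. Only its differences are observed: $\varphi_t-\varphi_{t-1}=\pi(y_t-1)\pmod{2\pi}$.

**Lemma S5.** *Every even square-integrable window function of $(y,\varphi)$ is a limit of polynomial statistics.*

*Proof.* By Eq. (8) it suffices to treat real, even, finite sums $f=\sum_lh^l$, where $h^l_t=e^{il\varphi_t}f_l(y_{t+1},\dots,y_{t+w})$ and $f_l$ is bounded. By reflection, the stationary means $a_l=Eh^l$ are real and $a_{-l}=a_l$. Put
$$
\kappa_l=Ee^{il\varphi}>0,\qquad U^l_t=\frac{e^{-il\varphi_t}}{\kappa_l}-1,\qquad\bar U_t^l=\frac1k\sum_{j=w+1}^{w+k}U^l_{t+j}.
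$$
The function $\sum_lh^l_t(1+\bar U^l_t)$ involves only phase differences, so it is a function of $y$.

Reorder the total of $(h_t^l-a_l)\bar U_t^l$ by the index of $U^l$. It becomes a martingale whose coefficients are averages of $k$ earlier values of $h^l-a_l$. By the ergodic theorem its variance per step tends to zero as $k\to\infty$. Consequently
$$
f+2\sum_{l>0}a_l\big(\kappa_l^{-1}\cos l\varphi-1\big)
$$
lies in the closure. Taking $f=\cos l\varphi$ shows that $2\cos l\varphi$ does, constants being null. Hence $f$ does. ∎

It remains to construct proxies. The hidden state $H_t$ consists of $\xi_t$, the direction and the age of the current flight. It is an ergodic Markov chain, and a flight of age $j$ survives with probability $(j/(j+1))^a$.

The transition score for $a$ is $-\log(1+1/j)$ on survival and lies in $[0,1/a]$ otherwise. The score for $\rho$ is $(\xi_t^2-1)/2\rho$. Both are martingale differences with bounded moments of every order.

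Let $Z$ be either score summed over transitions $1,\dots,k$ of the stationary walk. With $O=(\varphi_0,y_1,\dots,y_k)$, set
$$
F=E(Z\mid O),\qquad G=E(Z\mid O,H_0,H_k).
$$

**Lemma S6.** *$\|G-F\|_{L^4}=o(\sqrt k)$.*

*Proof.* We first find an observable pattern on which the hidden state can be guessed correctly with probability above $1/2$.

On $\ell$ steps, increments and phase determine the noisy positions $Y$ up to a common shift in $2\mathbb Z$. A clean path $X$ has posterior weight proportional to the probability of its increments times $e^{-|Y-X|^2/2s^2}$.

Take a path $X^*$ whose last step is a reversal. Define the vector $\mathbf d$ by $\mathbf d\cdot X=\sum_tx_t^*x_t$, and consider $Y=X^*+\lambda\mathbf d$. As $\lambda\to\infty$, only translates $X^*+2j$ retain weight, in proportion to $e^{-2(\ell+1)j^2/s^2}$. For large $\ell$ and $\lambda$, the path $X^*$ has posterior probability above $2/3$, also on a neighbourhood of $Y$. It determines the final noise value, direction and age. This is the required pattern.

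Now draw hidden paths $H$ and $H'$ independently given $O$. Each has the stationary joint law with $O$. By the ergodic theorem, with probability tending to one each agrees with the guess at more than half of the patterns in the first $\sqrt k$ steps. The paths therefore meet there. Likewise they meet in the last $\sqrt k$ steps.

We use the exchange idea of disagreement percolation [23]. Given $O$, both paths are Markov chains. Exchanging them between their first and last meetings preserves their joint law and all four endpoints. It reverses the sign of the part of $Z-Z'$ between those meetings. That part thus contributes nothing to
$$
G-G'=E(Z-Z'\mid O,H_0,H_k,H_0',H_k').
$$
When both meetings occur as above, Burkholder's inequality bounds the remainder by $O(k^{1/4})$ in $L^4$. On the complementary event, of vanishing probability, use its $L^8$ bound $O(\sqrt k)$. So $\|G-G'\|_{L^4}=o(\sqrt k)$. Since $F=E(G'\mid O,H)$, Jensen's inequality finishes the proof. ∎

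**The proxy.** Let $G_t$ be $G$ for the window starting at $t$, and put $g_t=G_t/k$. Fix a residue class of $t$ modulo $k$. By the Markov property, the sum of $G_t$ over it is the conditional expectation of the score of its blocks, given $y$ and the hidden states on that class. Averaging over the classes shows that $g$ is a proxy.

To approximate it, put
$$
\bar F=F\,\mathbf 1\{|F|\le k\}\,\mathbf 1\{|y_1+\dots+y_k|<k/2\},\qquad f=\frac{\bar F-c(\bar F)}k.
$$
Inside a flight, $\bar F\ne0$ has probability at most $e^{-k^2/16s^2}$. For the stationary walk both indicators tend to one in probability. Lemma S6 and the $L^8$ bound therefore show that $e=k(g-f)$ has $\|e\|_{L^4}=o(\sqrt k)$.

We split $g-f$ according to the position of the window.

*Windows inside a flight.* The contribution of $f$ is superpolynomially small. For $g$, the final age reveals that there was no renewal, so $G=Z$. The total of $g$ in a flight is then a sum of transition scores with weights in $[0,1]$. Its second moment is at most $CE[L+\log^2L;\,L>k]\to0$, and different flights are independent.

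*Windows crossing a renewal.* The number of these that start in $k$ consecutive flights is $R\le\sum_{i\le k}\min(L_i,k)$, so $ER^3\le Ck^3$. The renewal formula for stationary means gives $E\sum e_t^4\le k\,EL\,\|e\|_{L^4}^4$. By Hölder's inequality,
$$
E\Big(\frac1k\sum|e_t|\Big)^2\le\frac1{k^2}(ER^3)^{1/2}\Big(E\sum e_t^4\Big)^{1/2}\le C\|e\|_{L^4}^2=o(k).
$$
The totals for successive groups of $k$ flights have a dependence range bounded independently of $k$. Their mean and long-run variance per flight thus tend to zero.

Hence $\|g-f\|\to0$. The function $f$ is even, so Lemmas S5 and S2 give B3. Since $S_j/\sqrt T$ has bounded fourth moments, B3 also identifies $I$ with $\lim\zeta(a)\,{\rm Cov}(S)/T$. Finally $I_{11}\le\|z_1\|^2=I_0(a)$, which gives the bound on $V$ in Section II.

## S5. Proof of Theorem 4

For CTRW and ATTM, $T^{-1}\sum y_t^2=O_P(T^{\alpha-1})$. Only a vanishing fraction of the epochs begins before $T/\log T$, so a step above 1 occurs later with probability tending to one. Rule 1 therefore applies.

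For CTRW, $\mu_2\mu_4/\mu_3^2$ tends to 1 with polynomially small error. For ATTM, Eq. (6) gives the limit
$$
\frac{h(\alpha+2\beta)\,h(\alpha+4\beta)}{h(\alpha+3\beta)^2}>1.
$$

In the other models the mean square has a positive limit and $\max_{t>T/\log T}y_t^2=O_P(\log^2T)$. Rule 1 does not apply.

For SBM, the ratio in rule 2 tends to $(2^{-\alpha}+\rho)/(1-2^{-\alpha}+\rho)\ne1$. For FBM and LW it tends to 1 with polynomially small error, because FBM correlations decay as a power and $x_t^2$ is constant for LW.

For FBM, the ratio in rule 3 tends to 3 with polynomially small error. For LW it tends to $3-2/(1+2\rho)^2<3$. ∎
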